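\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Symmetry without convexity for semilinear equations]{Symmetry without convexity for semilinear elliptic equations in cones and rotationally symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

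\begin{abstract}
We study the critical Neumann problem in cones of $\R^N$, $N\ge4$, whose boundary has positive mean curvature. With no assumption on the energy, we prove a universal bound for all positive solutions, and we show that those which are bounded near the vertex are uniformly comparable to a standard bubble. This yields a complete classification in three families of cones which need not be convex. For cones over thin tubes it shows that the spectral condition for symmetry breaking found by Ciraolo, Pacella and Polvara is sharp.

We also prove that, in a domain invariant under $O(k)$, every solution of Morse index at most $k-3$ is foliated Schwarz symmetric, whatever the nonlinearity. In particular, for $N\ge4$ the convexity of the nonlinearity can be dropped from Pacella's theorem on solutions of index one in balls and annuli.
\end{abstract}

\maketitle

\section{Introduction}

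Given a smooth connected domain $D\subset\S^{N-1}$ with nonempty boundary, write $\Sigma_D=\{r\theta:\ r>0,\ \theta\in D\}$ and consider
\begin{equation}\label{cone}
\begin{cases}
-\Delta u=u^{p}&\text{in }\Sigma_D\\
\frac{\partial u}{\partial\nu}=0&\text{on }\partial\Sigma_D\setminus\{0\}\\
u>0&\text{in }\Sigma_D .
\end{cases}
\end{equation}
Throughout the paper
$$
p=\frac{N+2}{N-2}=2^*-1,\qquad \gamma=\frac{N-2}{2}.
$$
Solutions are taken in $C^2(\overline\Sigma_D\setminus\{0\})$, and nothing is required at infinity. We call a solution \emph{regular} if it is bounded near the vertex. For every $D$, the regular radial solutions are the standard bubbles
$$
U_\mu(x)=\mu^{-\gamma}U(x/\mu),\qquad U(x)=\alpha_N(1+|x|^2)^{-\gamma},\qquad \alpha_N=(N(N-2))^{\gamma/2},\quad\mu>0 .
$$
The first question of this paper is in which cones there are no other regular solutions.

In convex cones, solutions of finite energy are bubbles by a theorem of Lions, Pacella and Tricarico \cite{LPT}. See \cite{CFR} for more general operators, \cite{CDGL} for results without finite energy, and \cite{Li} for manifolds with convex boundary. Nonradial solutions in some nonconvex cones were found in \cite{CP}. Ciraolo, Pacella and Polvara \cite{CPP} then related the break of symmetry to the first nontrivial Neumann eigenvalue $\lambda_1(D)$ of $-\Delta_{\S^{N-1}}$ on $D$. They proved that $U$ has Morse index one exactly when $\lambda_1(D)\ge N-1$, and that
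\begin{equation}\label{CPP}
\text{\eqref{cone} has a nonradial regular solution if $\overline D$ lies in an open hemisphere and $\lambda_1(D)<N-1$.}
\end{equation}
A bifurcation at $\lambda_1(D)=N-1$ was obtained in \cite{PPP}.

These works leave open what happens in a nonconvex cone with $\lambda_1(D)>N-1$. To our knowledge, the solutions of \eqref{cone} have not been classified in any such cone. The integral identities of the convex case contain the second fundamental form of $\partial\Sigma_D$ evaluated on $\nabla u$, which has no sign. Perturbation arguments need an a priori bound, and at the critical exponent any number of bubbles could form away from the vertex.

We show that positive mean curvature prevents this. We say that $D$ is \emph{strictly mean convex} if the sum $H$ of the principal curvatures of $\partial D$ is positive everywhere, the sign being such that small balls have $H>0$. For $N=3$ this implies convexity, so we take $N\ge4$.

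\begin{theorem}\label{Th:bound}
Let $N\ge4$ and let $D$ be strictly mean convex. There is $C=C(D)$ such that every solution of \eqref{cone} satisfies
\begin{equation}\label{univ}
u(x)\le C|x|^{-\frac{N-2}{2}}\quad\text{in }\Sigma_D ,
\end{equation}
and every regular solution satisfies, for some $\mu>0$,
\begin{equation}\label{twosided}
C^{-1}U_\mu\le u\le C\,U_\mu\quad\text{in }\Sigma_D .
\end{equation}
The same constant works for all smooth domains in a $C^3$ neighborhood of $D$.
\end{theorem}

Hence the regular solutions form a compact set up to dilations. Both estimates fail in a half-space, where $H=0$. Theorem \ref{Th:bound} leads to the following classification.

\begin{theorem}\label{Th:rigid}
Let $N\ge4$.
\begin{enumerate}
\item[(i)] Let $\omega\subset\R^{N-1}$ be a smooth bounded connected domain whose boundary has positive mean curvature. For small $\e>0$, every solution of \eqref{cone}, regular or not, in the cone $\{(x',x_N):\ x_N>0,\ x'\in\e x_N\omega\}$ is radial.
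\item[(ii)] Let $D_0$ be convex and strictly mean convex. If $D$ is sufficiently close to $D_0$ in $C^3$, then the standard bubbles are the only regular solutions in $\Sigma_D$.
\item[(iii)] Let $D_\e$ be the $\e$-neighborhood of a smooth simple closed curve which lies in an open hemisphere and has length $L\ne2\pi/\sqrt{N-1}$. For small $\e>0$, the standard bubbles are the only regular solutions in $\Sigma_{D_\e}$ if and only if $\lambda_1(D_\e)>N-1$. This happens if and only if $L<2\pi/\sqrt{N-1}$.
\end{enumerate}
\end{theorem}

The cross section in (i) can be far from convex. For $N=4$ it may be a dumbbell, a knotted solid torus or a handlebody of any genus. Part (iii) is a converse of \eqref{CPP}: in these cones, none of which is convex, the stability of the bubble decides the symmetry of all regular solutions. Part (ii) may be compared with the result of \cite{BF} on isoperimetric sets in almost convex cones, which concerns minimizers only. We do not claim a characterization of all the cones in which symmetry holds.

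The role of the mean curvature in critical Neumann problems goes back to \cite{AM}. The closest compactness results concern $-\Delta u+\lambda u=u^p$, $\lambda>0$, in bounded domains. They require $N=3$ \cite{Z} or a bound on the energy \cite{DRW}, and for that equation the energy can be unbounded even in convex domains \cite{WWY}. Our proof follows the scheme developed for the Yamabe equation \cite{LZ,Dr}, in which a Pohozaev identity is evaluated at the radius where the solution stops resembling a bubble. We combine it with a Picone inequality on the whole cone and with a choice of the bubble by its height. In this way only one bubble has to be analyzed. In (iii) the threshold comes from the rigidity theorem of Dolbeault, Esteban and Loss \cite{DEL}.

Our second question is how much symmetry survives once radial symmetry is lost. The nonradial solutions in spherical sectors found in \cite[Theorem 1.2]{CPP}, for a general nonlinearity, are singled out by having Morse index one. So it is natural to ask what a small Morse index implies by itself.

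Write $x=(x',x'')\in\R^k\times\R^{N-k}$, with $2\le k\le N$, and let $O(k)$ act on $x'$. Let $\Omega$ be a bounded connected open set and $\Gamma_1$ a relatively open, possibly empty, subset of $\partial\Omega$, both invariant under $O(k)$. Let $\HH=H^1_0(\Omega\cup\Gamma_1)$ be the closure in $H^1(\Omega)$ of the $C^1(\R^N)$ functions which vanish near $\partial\Omega\setminus\Gamma_1$. We assume that $\HH$ is compactly embedded in $L^2(\Omega)$, as it is for balls, annuli and sectors $\Sigma_D\cap B_1$. Consider
\begin{equation}\label{mixed}
\begin{cases}
-\Delta u=f(x,u)&\text{in }\Omega\\
\frac{\partial u}{\partial\nu}=0&\text{on }\Gamma_1\\
u=0&\text{on }\partial\Omega\setminus\Gamma_1 ,
\end{cases}
\end{equation}
where $f(x,s)$ and $\partial_sf(x,s)$ are continuous on $\overline\Omega\times\R$ and invariant under $O(k)$. The Morse index $m(u)$ is the number of negative eigenvalues of $L_u=-\Delta-\partial_sf(x,u)$ in $\HH$. A function is \emph{foliated Schwarz symmetric} if it depends only on $|x'|$, on $x''$ and on the angle between $x'$ and a fixed vector of $\S^{k-1}$, and is nonincreasing in that angle.

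\begin{theorem}\label{Th:Morse}
Let $u\in\HH\cap L^\infty(\Omega)$ be a weak solution of \eqref{mixed}, of any sign. If $m(u)\le k-3$, then $u$ is foliated Schwarz symmetric. In particular, this holds for every solution of Morse index one in a ball or an annulus of $\R^N$, $N\ge4$.
\end{theorem}

In balls and annuli this symmetry was proved by Pacella \cite{P} for $m(u)=1$ and $f$ convex in $s$, and by Pacella and Weth \cite{PW} for $m(u)\le N$ and $\partial_sf$ convex. The extensions to unbounded domains, mixed conditions and partial rotational invariance \cite{GPW,DP1,DP2} also assume convexity. For general $f$ there are results on global minimizers \cite{BWW,M}, which compare energies and do not apply to other critical points. Theorem \ref{Th:Morse} covers, for instance, all bounded \emph{local} minimizers of the Cahn--Hilliard energy with prescribed mass in a ball of $\R^N$, $N\ge4$.

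Without convexity some restriction on $k$ is needed: Remark \ref{rmk:k2} gives a counterexample with $k=2$ and $m(u)=1$. In the range $k-2\le m(u)\le k$ we obtain the conclusion only for solutions with a hyperplane of symmetry (Proposition \ref{prop:refl}). In particular, the case of index one in balls of dimension two and three remains open.

Section 2 collects properties of \eqref{cone} which hold in every cone. Section 3 contains the blow-up analysis and the proof of Theorem \ref{Th:bound}. Theorem \ref{Th:rigid} is proved in Section 4. Section 5, which is independent of the others, is devoted to Theorem \ref{Th:Morse}.

\section{Preliminary results}

In this section $D$ is arbitrary. To a solution $u$ of \eqref{cone} we associate $v(t,\theta)=e^{\gamma t}u(e^t\theta)$, which solves
\begin{equation}\label{cyl}
-v_{tt}-\Delta_\theta v+\gamma^2v=v^p\quad\text{in }\R\times D,\qquad \partial_\nu v=0\quad\text{on }\R\times\partial D .
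\end{equation}
Dilations of $u$ become translations in $t$, and $U$ becomes $V(t)=\alpha_N(2\cosh t)^{-\gamma}$. We denote by $\langle\cdot\rangle$ the mean value over $D$.

The next proposition uses the method of moving planes \cite{GNN,BN} in the variable $t$.

\begin{proposition}\label{prop:even}
Let $u$ be a regular solution. After a translation, $v$ is even in $t$ and nonincreasing for $t>0$. Moreover $M=\max v$ satisfies
\begin{equation}\label{energy}
M^{p-1}\ge\gamma^2,\qquad \int_\R\langle v^{2^*}\rangle\,dt\le\frac N\gamma M^{2^*}.
\end{equation}
\end{proposition}

\begin{proof}
We have $v=O(e^{\gamma t})$ as $t\to-\infty$, and the same holds for $\nabla v$ by elliptic estimates. For $\tau\in\R$ and $t\le\tau$ put $w_\tau=v(2\tau-t,\theta)-v(t,\theta)$. Since $0\le w_\tau^-\le v$, we may test the equation of $w_\tau$ with its negative part, and we get
\begin{equation}\label{mp}
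\int_{\{t<\tau\}}|\nabla w_\tau^-|^2+\gamma^2(w_\tau^-)^2\le p\int_{\{t<\tau\}}v^{p-1}(w_\tau^-)^2 .
\end{equation}
Fix $T$ with $pv^{p-1}\le\gamma^2/2$ for $t\le T+1$. Then $w_\tau\ge0$ for $\tau\le T+1$. Let $\bar\tau$ be the supremum of the numbers $\tau$ such that $w_{\tau'}\ge0$ for all $\tau'\le\tau$. Clearly $v_t\ge0$ for $t<\bar\tau$.

Suppose that $\bar\tau=+\infty$. Then $v_t$ is a positive solution of the linearized problem, so the linearized quadratic form is nonnegative. Evaluating it on $\eta(t)v$ gives $(p-1)\int v^{2^*}\eta^2\le\int v^2(\eta')^2$. Take $\eta=\zeta(t/R)^{N/2}$, where $\zeta$ is a standard cut-off function. H\"older's inequality yields $\int v^{2^*}\eta^2\le CR^{1-N}$, which is absurd for large $R$.

Thus $\bar\tau$ is finite. If $w_{\bar\tau}\not\equiv0$, then $w_{\bar\tau}>0$ on $(-\infty,\bar\tau)\times\overline D$ by the strong maximum principle and Hopf's lemma. For $\tau$ slightly larger than $\bar\tau$, the function $w_\tau^-$ is then supported in the union of $\{t\le T\}$ and of an arbitrarily thin slab adjacent to $\{t=\tau\}$. The Poincar\'e inequality in the slab and \eqref{mp} give $w_\tau^-=0$, against the definition of $\bar\tau$. So $w_{\bar\tau}\equiv0$, and we translate to have $\bar\tau=0$.

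Testing \eqref{cyl} with $v$ gives $\int\langle v_t^2+|\nabla_\theta v|^2+\gamma^2v^2\rangle dt=\int\langle v^{2^*}\rangle dt$, whence $M^{p-1}\ge\gamma^2$. The quantity $\langle v_t^2-|\nabla_\theta v|^2-\gamma^2v^2+\frac2{2^*}v^{2^*}\rangle$ does not depend on $t$, so it is zero. These two facts imply
$$
\int_\R\langle v^{2^*}\rangle\,dt=N\int_\R\langle v_t^2\rangle\,dt\le 2NM\sup|v_t| ,
$$
where the inequality uses the monotonicity of $v$. Finally, the maximum principle gives
$$
|v(t_0+t,\theta)-v(t_0-t,\theta)|\le M^p\gamma^{-2}(1-e^{-\gamma t})\qquad\text{for }t\ge0,\ t_0\in\R .
$$
Hence $2|v_t|\le M^p/\gamma$, and \eqref{energy} follows.
\end{proof}

From now on regular solutions are normalized as in Proposition \ref{prop:even}. We shall use two criteria for radial symmetry. The first is in the spirit of \cite{LNT}. The second is a nonlinear form of the computation of the Morse index of $U$ in \cite{CPP}.

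\begin{proposition}\label{prop:crit}
A solution $u$ of \eqref{cone} is radial in each of the following cases:
\begin{enumerate}
\item[(a)] $pv^{p-1}\le\lambda_1(D)$ in $\R\times D$;
\item[(b)] $u$ is regular, and $pv^{p-1}\le pV^{p-1}+\delta$ in $\R\times D$ for some $\delta<\lambda_1(D)-(N-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=v-\langle v\rangle$. Multiplying \eqref{cyl} by $z$ and averaging over $D$ we find
\begin{equation}\label{zeq}
\langle zz_{tt}\rangle\ge(\lambda_1(D)+\gamma^2)\langle z^2\rangle-\big\langle (v^p-\langle v\rangle^p)z\big\rangle\ge\Big(\lambda_1(D)+\gamma^2-p\max_{\overline D}v(t,\cdot)^{p-1}\Big)\langle z^2\rangle .
\end{equation}
In case (a) the function $\langle z^2\rangle$ is bounded on $\R$ and satisfies $\langle z^2\rangle''\ge2\gamma^2\langle z^2\rangle$, so it vanishes.

In case (b) we note that $-\partial_t^2+\gamma^2-pV^{p-1}$ has the positive eigenfunction $(\cosh t)^{-N/2}$, with eigenvalue $-(N-1)$. Integrating \eqref{zeq} in $t$ we therefore get $(\lambda_1(D)-(N-1)-\delta)\int\langle z^2\rangle dt\le0$, and again $z=0$.
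\end{proof}

\section{A priori bounds in mean convex cones}

Let $N\ge4$. To treat thin cones as well, we prove a local form of \eqref{univ}.

\begin{definition}
Let $\kappa\ge1$. A translate $\Omega$ of a cone $\Sigma_D$ is \emph{$\kappa$-admissible} if $0\in\overline\Omega$, the vertex lies outside $B_2$, and:
\begin{enumerate}
\item[(A1)] $\Omega\cap B_2=\{\phi<0\}$, where $\|\phi\|_{C^3(B_2)}\le\kappa$, and on the (possibly empty) set $\{\phi=0\}$ we have $|\nabla\phi|\ge1/\kappa$ and $H\ge1/\kappa$;
\item[(A2)] $|B_\kappa\setminus\Omega|\ge1/\kappa$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Th:local}
If $\Omega$ is $\kappa$-admissible and $u$ solves \eqref{cone} in $\Omega$, then $u(0)\le C(N,\kappa)$.
\end{theorem}

\subsection{Local tools}
Until the end of the proof of Theorem \ref{Th:local}, $\Omega$ is $\kappa$-admissible. Near a boundary point we can pass to Fermi coordinates and reflect $u$ evenly. This gives a solution of $-\Delta_gu=u^p$ in a full ball, with a uniformly Lipschitz metric $g$. Hence the Harnack and weak Harnack inequalities and the $C^{1,\alpha}$ estimates of \cite{GT} hold up to the boundary, with constants depending only on $N$ and $\kappa$. In the same way, the lower bound for the Green function \cite{LSW} gives a small $\rho=\rho(N,\kappa)\in(0,1/2)$ and $c=c(N,\kappa)>0$ such that
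\begin{equation}\label{green}
\inf_{\Omega\cap B_\rho}u\ge c\int_{\Omega\cap B_\rho}u^p\,dx .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $z\in\overline\Omega$ and $B_s(z)\subset B_1$. If $s^\gamma u(z)\ge1$, then
$$
\Big(\sup_{\Omega\cap B_s(z)}u\Big)\int_{\Omega\cap B_s(z)}u^p\,dx\ge c(N,\kappa)>0 .
$$
\end{lemma}

\begin{proof}
Let $z'$ maximize $(s-|x-z|)^\gamma u(x)$ and put $\ell=u(z')^{-1/\gamma}$. Then $\ell\le s-|z'-z|$, so that $u\le2^\gamma u(z')$ in $\Omega\cap B_{\ell/2}(z')$. By the gradient estimate at scale $\ell$, we have $u\ge u(z')/2$ in $\Omega\cap B_{c\ell}(z')$. The integral is therefore at least $c\,\ell^Nu(z')^p=c/u(z')$.
\end{proof}

\begin{lemma}\label{lem:id}
Let $y\in B_1$ and $s\le\rho$, and assume that either $\overline{B_s(y)}\subset\Omega$ or $y\in\partial\Omega$. Put $r=|x-y|$ and $\Phi=r^{2-N}$. Then
\begin{equation}\label{poho}
\mathcal P(u,s):=\int_{\Omega\cap\partial B_s(y)}\Big(\gamma uu_r+su_r^2-\frac s2|\nabla u|^2+\frac{s}{2^*}u^{2^*}\Big)=\int_{\partial\Omega\cap B_s(y)}(x-y)\cdot\nu\,\Big(\frac{|\nabla u|^2}2-\frac{u^{2^*}}{2^*}\Big)
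\end{equation}
and
\begin{equation}\label{picone}
\int_{\Omega\setminus B_s(y)}\Phi^2\Big|\nabla\log\frac u\Phi\Big|^2\le\int_{\Omega\setminus B_s(y)}|\nabla\Phi|^2+\int_{\Omega\cap\partial B_s(y)}\Phi^2\,\partial_r\log u .
\end{equation}
\end{lemma}

\begin{proof}
The Pohozaev identity \eqref{poho} holds because the field
$$
\big((x-y)\cdot\nabla u+\gamma u\big)\nabla u-(x-y)\Big(\frac{|\nabla u|^2}2-\frac{u^{2^*}}{2^*}\Big)
$$
has zero divergence. For \eqref{picone}, let $\varphi=\eta\Phi$, where $\eta$ equals one near $\overline{B_s(y)}$ and vanishes near the vertex and near infinity. Testing the equation with $\varphi^2/u$ in $\Omega\setminus B_s(y)$ gives
$$
0\le\int_{\Omega\setminus B_s(y)}\big(|\nabla\varphi|^2-|\nabla\varphi-\varphi\nabla\log u|^2\big)+\int_{\Omega\cap\partial B_s(y)}\Phi^2\,\partial_r\log u .
$$
We can let $\eta\to1$ in such a way that $\int\Phi^2|\nabla\eta|^2\to0$. Fatou's lemma then gives \eqref{picone}.
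\end{proof}

\subsection{Proof of Theorem \ref{Th:local}}
Assume that $u_n$ solves \eqref{cone} in a $\kappa$-admissible $\Omega_n$ and that $u_n(0)\to\infty$. We pass to subsequences freely, and $c,C$ denote positive constants independent of $n$.

\medskip
\textbf{Step 1. Choice of a bubble.}
Let $L_n=\sup_{\Omega_n\cap B_{\rho/2}}u_n\to\infty$. By Lemma \ref{lem:conc} and \eqref{green}, $u_n\ge c/L_n$ in $\Omega_n\cap B_\rho$. Let $x_n$ maximize $(\rho-|x|)^{N-1}u_n(x)$ in $\overline\Omega_n\cap\overline B_\rho$, and put $M_n=u_n(x_n)$ and $\sigma_n=(\rho-|x_n|)/2$. Then $M_n\sigma_n^{N-1}\ge cL_n\to\infty$, and
\begin{equation}\label{select}
\frac{c}{M_n\sigma_n^{N-1}}\le u_n\le2^{N-1}M_n\qquad\text{in }\Omega_n\cap B_{\sigma_n}(x_n).
\end{equation}
In particular $\sigma_nM_n^{1/\gamma}\to\infty$. So $M_n^{-1}u_n(x_n+M_n^{-1/\gamma}\,\cdot)$ converges in $C^1_{loc}$ to a positive solution of $-\Delta u=u^p$, either in $\R^N$ or in a half-space with the Neumann condition. By \cite{CGS}, the positive solutions in $\R^N$ are the translates of the functions $U_\mu$. In the half-space, even reflection shows that the limit is a bubble centered on the boundary.

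Consequently there are $\mu_n$, comparable to $M_n^{-1/\gamma}$, and $y_n=x_n+O(\mu_n)$ such that
\begin{equation}\label{tobubble}
\mu_n^\gamma u_n(y_n+\mu_n\,\cdot)\to U\quad\text{in }C^1_{loc},
\end{equation}
and one of the following cases occurs:
$$
\text{(I)}\quad d_n:=\dist(y_n,\partial\Omega_n)\ \text{ satisfies }\ d_n/\mu_n\to\infty;\qquad\qquad\text{(II)}\quad y_n\in\partial\Omega_n .
$$
Put $\rho_n=\min\{\sigma_n,d_n\}/8$ in case (I) and $\rho_n=\sigma_n/8$ in case (II). Let $r_n$ be the largest $r\le\rho_n$ such that
\begin{equation}\label{rn}
u_n\le2U_{\mu_n}(\cdot-y_n)\quad\text{in }\Omega_n\cap B_r(y_n).
\end{equation}
By \eqref{tobubble}, $r_n/\mu_n\to\infty$. Comparing \eqref{rn} with the lower bound in \eqref{select} on $\partial B_{r_n}(y_n)$ we get $r_n^{N-2}\le C\sigma_n^{N-1}$, that is,
\begin{equation}\label{rsigma}
(r_n/\sigma_n)^{N-1}\le Cr_n .
\end{equation}
From \eqref{rn} and the gradient estimate we also have
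\begin{equation}\label{grad}
|\nabla u_n(x)|\le C\mu_n^\gamma(\mu_n+|x-y_n|)^{1-N}\quad\text{in }\Omega_n\cap B_{3r_n/4}(y_n).
\end{equation}

\medskip
\textbf{Step 2. The Pohozaev identity.}
We apply \eqref{poho} with $y=y_n$ and $s=r_n/2$. In case (I) we get $\mathcal P(u_n,r_n/2)=0$.

In case (II), let $\kappa_i$ be the principal curvatures at $y_n$, and let $\xi_i$ be the components of $x-y_n$ along the principal directions. On $\partial\Omega_n$ we have $(x-y_n)\cdot\nu=\frac12\sum\kappa_i\xi_i^2+O(|\xi|^3)$. We rescale the right-hand side of \eqref{poho} by $\mu_n$. By \eqref{rn} and \eqref{grad}, the new integrand is at most $C\mu_n(1+|\xi|)^{4-2N}$ in absolute value, and this function is integrable on $\R^{N-1}$ because $N\ge4$. By \eqref{tobubble} and dominated convergence,
$$
\mathcal P(u_n,r_n/2)=\mu_n\bigg[\frac{H(y_n)}{2(N-1)}\int_{\R^{N-1}}|\xi|^2\Big(\frac{|\nabla U|^2}2-\frac{U^{2^*}}{2^*}\Big)d\xi+o(1)\bigg].
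$$
The integral is a positive multiple of
$$
\int_0^\infty\frac{r^N(r^2-1)}{(1+r^2)^N}\,dr=\int_1^\infty\frac{(r^N-r^{N-4})(r^2-1)}{(1+r^2)^N}\,dr>0 .
$$
So $\mathcal P(u_n,r_n/2)\ge c\mu_n$, by (A1). On the other hand \eqref{rn} and \eqref{grad} give $\mathcal P(u_n,r_n/2)\le C(\mu_n/r_n)^{N-2}$. Hence $r_n^{N-2}\le C\mu_n^{N-3}$, and $r_n\to0$ in case (II).

In both cases we now set
$$
\widetilde\Omega_n=\frac{\Omega_n-y_n}{r_n},\qquad G_n(x)=\frac{r_n^{N-2}}{\alpha_N\mu_n^\gamma}\,u_n(y_n+r_nx),\qquad\Phi(x)=|x|^{2-N}.
$$
Then $-\Delta G_n=\beta_nG_n^p$ with $\beta_n=N(N-2)(\mu_n/r_n)^2\to0$, and $G_n\le2\Phi$ in $\widetilde\Omega_n\cap B_1$. In case (II) the sets $\widetilde\Omega_n$ converge to a half-space, and we extend limit functions evenly. Thus $G_n$ converges in $C^1$, on compact subsets of $B_1\setminus\{0\}$, to a nonnegative function $G$ which is harmonic in $B_1\setminus\{0\}$.

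Let $\vartheta=1$ in case (I) and $\vartheta=1/2$ in case (II). By \eqref{tobubble} and \eqref{rn},
$$
-\int_{\widetilde\Omega_n\cap\partial B_{1/2}}\partial_rG_n=\frac1{\alpha_N\mu_n^\gamma}\int_{\Omega_n\cap B_{r_n/2}(y_n)}u_n^p\ \longrightarrow\ \frac{\vartheta}{\alpha_N}\int_{\R^N}U^p=\vartheta(N-2)|\S^{N-1}| .
$$
By B\^ocher's theorem, $G=\Phi+h$ with $h$ harmonic in $B_1$. The integral $\int_{\partial B_s}(\gamma GG_r+sG_r^2-\frac s2|\nabla G|^2)$ does not depend on $s$, and letting $s\to0$ we see that it equals $-\gamma(N-2)|\S^{N-1}|h(0)$. Therefore
$$
0\le\alpha_N^{-2}(r_n/\mu_n)^{N-2}\,\mathcal P(u_n,r_n/2)\ \longrightarrow\ -\vartheta\gamma(N-2)|\S^{N-1}|\,h(0),
$$
and we conclude that
\begin{equation}\label{mass}
h(0)\le0 .
\end{equation}

\medskip
\textbf{Step 3. The Picone inequality.}
Put $E_n=\int_{\R^N\setminus\widetilde\Omega_n}|\nabla\Phi|^2$ in case (I) and $E_n=0$ in case (II). For $0<s<1$ we have
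$$
\int_{\widetilde\Omega_n\setminus B_s}|\nabla\Phi|^2=-\vartheta\int_{\partial B_s}\Phi\,\partial_r\Phi-E_n+o(1).
$$
So \eqref{picone}, after rescaling, gives for $0<s<s_0<1$
$$
\limsup_{n\to\infty}\bigg(E_n+\int_{\widetilde\Omega_n\setminus B_{s_0}}\Phi^2\Big|\nabla\log\frac{G_n}\Phi\Big|^2\bigg)\le\vartheta\int_{\partial B_s}\Phi^2\,\partial_r\log\frac G\Phi .
$$
Since $G/\Phi=1+r^{N-2}h$, the right-hand side tends to $\vartheta(N-2)|\S^{N-1}|h(0)$ as $s\to0$. By \eqref{mass} we obtain
\begin{equation}\label{zero}
E_n\to0,\qquad\int_{\widetilde\Omega_n\setminus B_{s_0}}\Phi^2\Big|\nabla\log\frac{G_n}\Phi\Big|^2\to0\quad\text{for every }s_0>0 .
\end{equation}
In case (I), condition (A2) gives $E_n\ge cr_n^{N-2}$, so that $r_n\to0$. Moreover $d_n/r_n\to\infty$, since otherwise $\widetilde\Omega_n$ would converge to a half-space and $E_n$ would not tend to zero.

Thus $r_n\to0$ in both cases, and \eqref{rsigma} gives $r_n/\rho_n\to0$. By the maximality of $r_n$, equality holds in \eqref{rn} at some point of $\partial B_{r_n}(y_n)$. This means that there are points $z_n$ in the closure of $\widetilde\Omega_n$ with
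\begin{equation}\label{touch}
|z_n|=1,\qquad G_n(z_n)\to2 .
\end{equation}

\medskip
\textbf{Step 4. Conclusion.}
We show that $G_n\to\Phi$ uniformly near $\partial B_1$, which contradicts \eqref{touch}. Using Fermi coordinates and reflection in case (II), we may regard $G_n$ as a solution of $-\Delta_{g_n}G_n=\beta_nG_n^p$ in $B_8$, where $g_n$ tends to the Euclidean metric in the Lipschitz norm.

By \eqref{zero}, $G/\Phi$ is constant, so $G=\Phi$. By \eqref{zero} again and the Poincar\'e inequality on annuli, $G_n\to\Phi$ in measure in $B_4$. The weak Harnack inequality bounds $G_n$ in $L^q(B_4)$ for some $q>1$. Hence $G_n\to\Phi$ in $L^1(B_4)$, and for every $\eta\in C_c^\infty(B_4\setminus\{0\})$
$$
\int\beta_nG_n^p\,\eta\,dv_{g_n}=-\int G_n\,\Delta_{g_n}\eta\,dv_{g_n}\ \longrightarrow\ -\int\Phi\,\Delta\eta\,dx=0 .
$$
In the original variables, with $A_n=\Omega_n\cap\{r_n/8<|x-y_n|<3r_n\}$, this says that
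$$
\int_{A_n}u_n^p\,dx=o(\mu_n^\gamma)=o(1/M_n).
$$
Since $r_n/\sigma_n\to0$, we have $u_n\le2^{N-1}M_n$ in $A_n$ by \eqref{select}. Lemma \ref{lem:conc}, with $s=r_n/8$, then shows that $(r_n/8)^\gamma u_n(x)<1$ whenever $r_n/4\le|x-y_n|\le2r_n$ and $n$ is large. So the coefficient $\beta_nG_n^{p-1}=r_n^2u_n^{p-1}$ is bounded in a fixed neighborhood of $\partial B_1$. Linear elliptic estimates now improve the convergence in $L^1$ to uniform convergence near $\partial B_1$. \qed

\subsection{Proof of Theorem \ref{Th:bound}}
Let $x_0\in\Sigma_D$ and $\ell=|x_0|/4$. The mean curvature of $\partial\Sigma_D$ at $r\theta$ is $H(\theta)/r$. Hence $(\Sigma_D-x_0)/\ell$ is $\kappa$-admissible, with $\kappa$ independent of $x_0$. Theorem \ref{Th:local}, applied to $\ell^\gamma u(x_0+\ell\,\cdot)$, gives \eqref{univ}. Equivalently, $v\le C$.

Now let $u$ be regular. Since $v\le C$, the Harnack inequality holds on the sets $[t-1,t+1]\times\overline D$ with a constant depending only on $D$. By \eqref{energy} and monotonicity, $|t|\langle v^{2^*}\rangle(t)\le C$. Hence $v\le C|t|^{-1/2^*}$.

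Fix $\gamma'\in(\gamma/p,\gamma)$. There is $T=T(D)$ such that $v^{p-1}\le\gamma^2-\gamma'^2$ for $|t|\ge T$, and the maximum principle gives $v\le Ce^{-\gamma'|t|}$. Also $v\ge c$ for $|t|\le1$, by \eqref{energy} and the Harnack inequality. Averaging \eqref{cyl} we have
$$
\langle v\rangle(t)=\frac1{2\gamma}\int_\R e^{-\gamma|t-\tau|}\langle v^p\rangle(\tau)\,d\tau .
$$
Since $p\gamma'>\gamma$, it follows that $ce^{-\gamma|t|}\le\langle v\rangle\le Ce^{-\gamma|t|}$. By the Harnack inequality $cV\le v\le CV$, which is \eqref{twosided}. Both $\kappa$ and the Harnack constant are stable under small $C^3$ perturbations of $D$. \qed

\section{The critical Neumann problem in nonconvex cones}

\begin{proof}[Proof of Theorem \ref{Th:rigid} (i)]
Call the cone $\Sigma_\e$ and let $D_\e$ be its trace on the sphere. The domain $D_\e$ is bi-Lipschitz to $\e\omega$ with constants tending to one, so $\lambda_1(D_\e)\ge c\e^{-2}$. By Proposition \ref{prop:crit} (a), it is enough to prove that $\e^2\sup v^{p-1}\to0$ as $\e\to0$, uniformly over all solutions.

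If this fails, there are $\e_n\to0$, solutions $u_n$ and points $x_n$ with $\e_n^2|x_n|^2u_n(x_n)^{p-1}\ge c>0$. After a dilation, $x_n\cdot e_N=1$. The functions $w_n(y)=\e_n^\gamma u_n(e_N+\e_ny)$ solve \eqref{cone} in the translated cones $\{y'\in(1+\e_ny_N)\omega,\ 1+\e_ny_N>0\}$. These converge smoothly on compact sets to $\omega\times\R$, whose boundary has positive mean curvature.

By Theorem \ref{Th:local} the sequence $w_n$ is locally bounded. So a subsequence converges to a solution $w\ge0$, $w\not\equiv0$, of $-\Delta w=w^p$ in $\omega\times\R$ with the Neumann condition. The function $y_N\mapsto\int_\omega w\,dy'$ is nonnegative and has second derivative $-\int_\omega w^p\,dy'\le0$. It is therefore constant, and $w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:rigid} (ii)]
A smooth convex domain of the sphere has $\lambda_1\ge N-1$, with equality only for a hemisphere \cite{E}. Hence $\lambda_1(D_0)>N-1$. The convex cone $\Sigma_{D_0}$ is smooth away from the vertex and is not a half-space, so its closure contains no line. By \cite{LPT,CFR}, the only solutions in $\Sigma_{D_0}$ with $u\in L^{2^*}$ and $\nabla u\in L^2$ are then the $U_\mu$.

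Let $D_n\to D_0$ in $C^3$, and let $v_n$ correspond to a normalized regular solution in $\Sigma_{D_n}$. By Theorem \ref{Th:bound} and elliptic estimates, a subsequence converges locally uniformly to an even solution $v$ of \eqref{cyl} in $\R\times D_0$ with $C^{-1}V\le v\le CV$. This solution has finite energy, so $v=V$. As $v_n$ is nonincreasing in $|t|$, we get $\sup|v_n-V|\to0$. Since $\lambda_1(D_n)\to\lambda_1(D_0)$, Proposition \ref{prop:crit} (b) shows that $v_n$ is radial for large $n$.
\end{proof}

For part (iii) we need the following case of the rigidity theorem of \cite{DEL}. Let $q>2$ and $0<\Lambda\le4/(q^2-4)$. Then every positive solution $w\in L^q$ of $-\Delta w+\Lambda w=w^{q-1}$ in $\R\times\S^1$ depends only on the first variable. For $q=2^*$ we have $4/(q^2-4)=\gamma^2/(N-1)$, so after rescaling the statement takes this form.

\begin{theorem}[\cite{DEL}]\label{Th:DEL}
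Let $L\le2\pi/\sqrt{N-1}$. Every positive solution $w\in L^{2^*}$ of $-\Delta w+\gamma^2w=w^p$ in $\R\times(\R/L\mathbb Z)$ is a translate of $V$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th:rigid} (iii)]
The normal bundle of the curve is trivial. Fermi coordinates $(s,z)$ identify $D_\e$ with $(\R/L\mathbb Z)\times B^{N-2}_\e$, and the metric becomes $ds^2+dz^2+O(\e)$. Hence $\lambda_1(D_\e)\to(2\pi/L)^2$. If $L>2\pi/\sqrt{N-1}$, a nonradial regular solution exists for small $\e$ by \eqref{CPP}.

Assume now $L<2\pi/\sqrt{N-1}$. Let $\e_n\to0$, and let $v_n$ correspond to a normalized regular solution in $\Sigma_{D_{\e_n}}$. We must show that $v_n$ is radial for large $n$, along a subsequence. Put $\ell_n=(\max v_n)^{-1/\gamma}$, and let the maximum be attained at $(0,s_n,z_n)$.

\medskip
\textbf{Step 1.} We have $c\e_n\le\ell_n\le1/\gamma$. The upper bound is in \eqref{energy}. For the lower bound, dilate $\Sigma_{D_\e}$ by $1/\e$ around a point of $\overline D_\e$. Up to a rigid motion, the result is smoothly close on compact sets to $\R^2\times B_1^{N-2}$, whose boundary has mean curvature $N-3>0$. So Theorem \ref{Th:local} gives $v_n\le C\e_n^{-\gamma}$.

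\medskip
\textbf{Step 2.} We pass to the limit. Let $\delta_n=\e_n/\ell_n\le C$ and
$$
w_n(t,s,z)=\ell_n^\gamma v_n(\ell_nt,\ s_n+\ell_ns,\ \ell_nz),\qquad (t,s,z)\in\R^2\times B^{N-2}_{\delta_n}.
$$
Then $\max w_n=1$, and $-\Delta_{g_n}w_n+\gamma^2\ell_n^2w_n=w_n^p$ with the Neumann condition, where $g_n$ tends uniformly to the Euclidean metric.

The ball $B^{N-2}_{\delta_n}$ is bi-Lipschitz to a cube, with constants depending only on $N$. By repeated even reflections across the faces of the cube, $w_n$ becomes a bounded solution in $\R^N$ of a uniformly elliptic equation in divergence form with bounded right-hand side. By the theorem of De Giorgi and Nash, the $w_n$ are uniformly H\"older continuous. Hence their averages in $z$ converge locally uniformly to a function $w\ge0$ on $\R^2$, with $w(0,0)>0$.

By Caccioppoli's inequality, the averages in $z$ of $|\nabla w_n|^2$ are bounded in $L^1_{loc}(\R^2)$. We can thus pass to the limit in the weak formulation, with test functions independent of $z$. With $\ell=\lim\ell_n$, Jensen's inequality gives
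\begin{equation}\label{limit}
-\Delta w+\gamma^2\ell^2w\ge w^p\quad\text{in }\R^2 .
\end{equation}
If $\delta_n\to0$, then $w_n$ itself converges locally uniformly to $w$, and equality holds in \eqref{limit}.

\medskip
\textbf{Step 3.} If $\ell=0$, then $w$ is nonnegative and superharmonic in $\R^2$, hence constant, and \eqref{limit} gives $w=0$. This is impossible, so $\ell>0$ and $\delta_n\to0$.

Scaling back, we see that $v_n(t,s_n+s,z)$ converges locally uniformly to a positive solution of the equation in Theorem \ref{Th:DEL}. The limit is even in $t$, and it belongs to $L^{2^*}$ by \eqref{energy} and Fatou's lemma. It is therefore equal to $V$. By monotonicity in $|t|$ we have $\sup|v_n-V|\to0$. Since $\lim\lambda_1(D_{\e_n})>N-1$, Proposition \ref{prop:crit} (b) completes the proof.
\end{proof}

\section{Morse index and symmetry for arbitrary nonlinearities}

Let $u\in\HH\cap L^\infty(\Omega)$ solve \eqref{mixed}. Then $u\in C^1(\Omega)$, and $a=\partial_sf(x,u)$ is bounded. We set
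$$
Q_u(\varphi)=\int_\Omega\big(|\nabla\varphi|^2-a\varphi^2\big)dx,\qquad\varphi\in\HH ,
$$
and we denote by $\psi_1,\dots,\psi_m$, $m=m(u)$, the eigenfunctions of $L_u$ with negative eigenvalue. By the spectral theorem,
\begin{equation}\label{kernel}
\text{if $\varphi\perp\psi_1,\dots,\psi_m$ in $L^2(\Omega)$, then $Q_u(\varphi)\ge0$, with equality only if $\varphi\in\ker L_u$.}
\end{equation}

In \cite{P,PW} convexity serves to compare $L_u$ with the operator which annihilates the difference between $u$ and its reflection. We use only derivatives of $u$ instead.

\begin{lemma}\label{lem:rot}
For every skew-symmetric $k\times k$ matrix $A$, the function $Ax'\cdot\nabla_{x'}u$ belongs to $\HH$ and to $\ker L_u$.
\end{lemma}

\begin{proof}
The functions $u(e^{tA}x',x'')$ also solve \eqref{mixed}. So $z_t=(u(e^{tA}x',x'')-u)/t$ belongs to $\HH$ and solves $-\Delta z_t=a_tz_t$ weakly, where $a_t$ is uniformly bounded and $a_t\to a$ pointwise as $t\to0$. Moreover $z_t\to Ax'\cdot\nabla_{x'}u$ in $L^2(\Omega)$. Testing with $z_t$ shows that $z_t$ is bounded in $\HH$, and we can pass to the limit.
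\end{proof}

\subsection{Invariance under a three-dimensional rotation group}
Let $E\subset\R^k$ be a subspace of dimension three. Denote by $x_E$ and $\nabla_Eu$ the projections of $x$ and $\nabla u$ on $E$, and put $r=|x_E|$ and $\theta=x_E/r$. Define
$$
T_E=r\big(\nabla_Eu-(\theta\cdot\nabla u)\,\theta\big):\ \Omega\to E .
$$
The components of $T_E$ are the derivatives of $u$ along the conformal gradient fields of the orbits of $O(E)$. Taking the trace of the second variation over such fields is a classical device for minimal submanifolds and harmonic maps of spheres \cite{LS,X}.

\begin{proposition}\label{prop:trace}
If $\int_\Omega\psi_iT_E\,dx=0$ for $i=1,\dots,m$, then $u$ is invariant under $O(E)$.
\end{proposition}

\begin{proof}
Identify $E$ with $\R^3$, and write $T=T_E$ and $W=x_E\times\nabla_Eu$. By Lemma \ref{lem:rot} the components of $W$ lie in $\ker L_u$. We have $W\cdot\theta=0$ and $T=W\times\theta$, so $|T|=|W|$. Since $|W|/r\le|\nabla u|\in L^2$, approximating $\theta$ by $x_E/\sqrt{r^2+\delta}$ shows that the components of $T$ lie in $\HH$.

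For $j=1,\dots,N$ we have $\partial_jT=\partial_jW\times\theta+W\times\partial_j\theta$. The first term is orthogonal to $\theta$ and the second is parallel to it. Using $\partial_jW\cdot\theta=-W\cdot\partial_j\theta$, we obtain
$$
|\partial_jT|^2=|\partial_jW|^2+|W|^2|\partial_j\theta|^2-2(W\cdot\partial_j\theta)^2 .
$$
Now $\sum_j|\partial_j\theta|^2=2/r^2$ and $\sum_j(W\cdot\partial_j\theta)^2=|W|^2/r^2$. Hence $|\nabla T|=|\nabla W|$, and
$$
\sum_{i=1}^3Q_u(T_i)=\sum_{i=1}^3Q_u(W_i)=0 .
$$
By \eqref{kernel}, each $T_i$ lies in $\ker L_u$. In particular $T\in W^{2,q}_{loc}(\Omega)$ for all finite $q$, and $\theta\cdot\Delta T=-a\,\theta\cdot T=0$. Since $\Delta\theta$ is parallel to $\theta$, for $r>0$ we get
$$
0=\Delta(\theta\cdot T)=2\sum_j\partial_j\theta\cdot\partial_jT=\frac2r\operatorname{div}_ST ,
$$
where $\operatorname{div}_S$ is the divergence on the orbit $S$ of $O(E)$ through $x$. The orbit is a two-dimensional sphere, and on it $T=r\nabla_Su$. So $u$ is harmonic, hence constant, on each orbit.
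\end{proof}

To find a suitable $E$ we use a known topological fact, which underlies the center transversal theorem \cite{Do,ZV}. It holds because the top Stiefel--Whitney class $w_3$ of the tautological bundle over the Grassmannian $G_3(\R^k)$ satisfies $w_3^{k-3}\ne0$. It takes the place of the Borsuk--Ulam theorem used in \cite{PW,M}.

\begin{theorem}[\cite{Do,ZV}]\label{Th:top}
Let $s_1,\dots,s_m:G_3(\R^k)\to\R^k$ be continuous maps such that $s_i(E)\in E$ for all $E$. If $m\le k-3$, they have a common zero.
\end{theorem}

\subsection{Solutions with a hyperplane of symmetry and proof of Theorem \ref{Th:Morse}}
The next result holds for every $k\ge2$, and in the whole range of indices considered in \cite{PW}.

\begin{proposition}\label{prop:refl}
Assume that $m(u)\le k$ and that $u$ is even with respect to the hyperplane $\{x\cdot e=0\}$, for some $e\in\S^{k-1}$. Then $u$ is foliated Schwarz symmetric.
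\end{proposition}

\begin{proof}
Since $k\ge2$, the set $\Omega\setminus\{x'=0\}$ is connected. In polar coordinates it is a product $Y\times\S^{k-1}$, so $\Omega^+=\Omega\cap\{x\cdot e>0\}$ is connected too. Let $\Lambda$ be the first eigenvalue of $L_u$ among functions which are odd in $x\cdot e$. It is simple in this class, and it has an eigenfunction $g_1$ which is positive in $\Omega^+$.

For $b\in\R^k$ with $b\perp e$, the function
$$
w_b=(x\cdot e)\,\partial_bu-(x\cdot b)\,\partial_eu
$$
is odd in $x\cdot e$, and it lies in $\ker L_u$ by Lemma \ref{lem:rot}. Put $K=\{b:\ w_b\equiv0\}$, $F=K\oplus\R e$ and $j=\dim F$, and let $F^\perp$ be the orthogonal complement of $F$ in $\R^k$. The rotations in the planes spanned by $e$ and $b\in K$, together with the reflection in $e$, generate $O(F)$. So $u$ is invariant under $O(F)$. The space $\{w_b:\ b\in F^\perp\}$ has dimension $k-j$.

Suppose first that $\Lambda\ge0$. Then every $w_b$ is a multiple of $g_1$, so $j\ge k-1$. If $j=k$ there is nothing to prove. If $j=k-1$, choose a unit vector $b\in F^\perp$ with $w_b>0$ in $\Omega^+$. Then $u$ depends only on $|x'|$, $x''$ and the angle $\beta$ between $x'$ and $b$. At $x'=|x'|(\cos\beta\,b+\sin\beta\,e)$, $0<\beta<\pi$, we have $\partial_\beta u=-w_b<0$. This is the assertion.

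It remains to exclude $\Lambda<0$. Complete $e_1=e$ to an orthonormal basis $e_1,\dots,e_j$ of $F$. By simplicity, $g_1$ is invariant under $O(K)$. Exchanging $e_1$ with $e_i$, we obtain eigenfunctions $g_1,\dots,g_j$ with eigenvalue $\Lambda$, where $g_i$ is odd in $x\cdot e_i$ and even in $x\cdot e_l$ for $l\ne i$. They are orthogonal to each other and to the space $\HH_0$ of functions which are even in all of $x\cdot e_1,\dots,x\cdot e_j$. Since $m(u)\le k$, the operator $L_u$ has at most $k-j$ negative eigenvalues in $\HH_0$.

Consider the space
$$
Z=\R g_1\oplus\{w_b:\ b\in F^\perp\},\qquad\dim Z=k-j+1 .
$$
Each $z=cg_1+w_b\in Z$ is odd in $x\cdot e$ and invariant under $O(K)$. Hence $\tilde z=\sgn(x\cdot e)\,z$ belongs to $\HH_0$, and
$$
Q_u(\tilde z)=Q_u(z)=c^2\Lambda\|g_1\|_{L^2}^2\le0 .
$$
Counting dimensions, we find $z\ne0$ such that $\tilde z$ is orthogonal to all the eigenfunctions with negative eigenvalue. By \eqref{kernel}, $\tilde z\in\ker L_u$ and $c=0$. So $z\in\ker L_u$ as well. Then $z-\tilde z$ lies in $\ker L_u$ and vanishes in $\Omega^+$. By unique continuation it vanishes in $\Omega$, which forces $z=0$, a contradiction.
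\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Morse}]
For $i=1,\dots,m$ put $s_i(E)=\int_\Omega\psi_iT_E\,dx\in E$. Since $|T_E|\le|x||\nabla u|$, these maps are continuous on $G_3(\R^k)$ by dominated convergence. By Theorem \ref{Th:top} they have a common zero $E$. By Proposition \ref{prop:trace}, $u$ is invariant under $O(E)$, and so it is even in $x\cdot e$ for every unit vector $e\in E$. Proposition \ref{prop:refl} gives the conclusion.
\end{proof}

\begin{remark}\label{rmk:k2}
For $k=2$, a solution of Morse index one need not be foliated Schwarz symmetric. Let $\Omega=A\times A\subset\R^4$, with $A=\{y\in\R^2:1<|y|<2\}$, and let $\Gamma_1=\partial\Omega$. Use polar coordinates $(r_i,\theta_i)$ in the two factors, and put $\beta=\theta_1-\theta_2$ and $b=r_1^{-2}+r_2^{-2}\le2$.

For an elliptic modulus $q\in(0,1)$, let $\tau=2K(q)/\pi$ and $g(\beta)=2\arcsin(q\operatorname{sn}(\tau\beta))$. This is a $2\pi$-periodic solution of $-g''=\tau^2\sin g$. Hence $u=g(\beta)$ solves \eqref{mixed} with $f(x,s)=b\,\tau^2\sin s$. It is not foliated Schwarz symmetric, because its maximum point in $\theta_1$ moves with $\theta_2$.

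The first three periodic eigenfunctions of $-\partial_\beta^2-\tau^2\cos g$ are $\operatorname{dn}(\tau\beta)$, $\operatorname{cn}(\tau\beta)$ and $\operatorname{sn}(\tau\beta)$. Their eigenvalues are $-\eta$, $0$ and $q^2\tau^2$, where $\eta=(1-q^2)\tau^2\to0$ as $q\to1$. For a Fourier mode $\varphi=\phi(r_1,r_2,\beta)e^{in\theta_2}$, completing the square gives
$$
r_1^{-2}|\partial_{\theta_1}\varphi|^2+r_2^{-2}|\partial_{\theta_2}\varphi|^2\ge b\,\big(\partial_\beta|\phi|\big)^2+\frac{n^2}{r_1^2+r_2^2}|\phi|^2 .
$$
So $Q_u$ is nonnegative on the modes with $n\ne0$ if $\eta\le1/16$. For $n=0$, negative directions can only come from functions $c(r_1,r_2)\operatorname{dn}(\tau\beta)$, on which $Q_u$ is a positive multiple of $\int_\Omega(|\nabla c|^2-\eta\,b\,c^2)$. By the Poincar\'e inequality this form has index one for small $\eta$. Thus $m(u)=1$ for $q$ close to $1$.
\end{remark}

\begin{thebibliography}{99}
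\bibitem{AM} Adimurthi, G. Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear Analysis, Scuola Norm. Sup., Pisa, 1991.
\bibitem{BF} E. Baer, A. Figalli, \emph{Characterization of isoperimetric sets inside almost-convex cones}, Discrete Contin. Dyn. Syst. 37 (2017).
\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005).
\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).
\bibitem{CDGL} L. Chen, W. Dai, C. Gui, Y. Luo, \emph{Liouville theorems for $p$-Laplacian equations in convex cones without finite-energy condition}, arXiv:2605.29281.
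\bibitem{CFR} G. Ciraolo, A. Figalli, A. Roncoroni, \emph{Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones}, Geom. Funct. Anal. 30 (2020).
\bibitem{CPP} G. Ciraolo, F. Pacella, C. C. Polvara, \emph{Symmetry breaking and instability for semilinear elliptic equations in spherical sectors and cones}, arXiv:2305.10176.
\bibitem{CP} M. Clapp, F. Pacella, \emph{Existence of nonradial positive and nodal solutions to a critical Neumann problem in a cone}, arXiv:1906.09301.
\bibitem{DP1} L. Damascelli, F. Pacella, \emph{Morse index and symmetry for elliptic problems with nonlinear mixed boundary conditions}, arXiv:1608.02870.
\bibitem{DP2} L. Damascelli, F. Pacella, \emph{Sectional symmetry of solutions of elliptic systems in cylindrical domains}, arXiv:1905.02026.
\bibitem{DEL} J. Dolbeault, M. J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016).
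\bibitem{Do} V. L. Dol'nikov, \emph{A generalization of the ham sandwich theorem}, Math. Notes 52 (1992).
\bibitem{Dr} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004).
\bibitem{DRW} O. Druet, F. Robert, J. Wei, \emph{The Lin--Ni's problem for mean convex domains}, Mem. Amer. Math. Soc. 218 (2012).
\bibitem{E} J. F. Escobar, \emph{Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate}, Comm. Pure Appl. Math. 43 (1990).
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GPW} F. Gladiali, F. Pacella, T. Weth, \emph{Symmetry and nonexistence of low Morse index solutions in unbounded domains}, J. Math. Pures Appl. 93 (2010).
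\bibitem{LS} H. B. Lawson, J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973).
\bibitem{Li} J. Li, \emph{Critical $p$-Laplace equation on complete manifolds with convex boundary}, arXiv:2612.03096.
\bibitem{LZ} Y. Y. Li, M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999).
\bibitem{LNT} C.-S. Lin, W.-M. Ni, I. Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations 72 (1988).
\bibitem{LPT} P.-L. Lions, F. Pacella, M. Tricarico, \emph{Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions}, Indiana Univ. Math. J. 37 (1988).
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
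\bibitem{M} M. Mari\c s, \emph{On the symmetry of minimizers}, Arch. Ration. Mech. Anal. 192 (2009).
\bibitem{P} F. Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. 192 (2002).
\bibitem{PPP} F. Pacella, C. C. Polvara, L. Provenzano, \emph{Bifurcation from bubbles in nonconvex cones}, arXiv:2512.05766.
\bibitem{PW} F. Pacella, T. Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{WWY} L. Wang, J. Wei, S. Yan, \emph{On Lin--Ni's conjecture in convex domains}, Proc. Lond. Math. Soc. 102 (2011).
\bibitem{X} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. 47 (1980).
\bibitem{Z} M. Zhu, \emph{Uniqueness results through a priori estimates, I. A three dimensional Neumann problem}, J. Differential Equations 154 (1999).
\bibitem{ZV} R. T. \v Zivaljevi\'c, S. T. Vre\'cica, \emph{An extension of the ham sandwich theorem}, Bull. London Math. Soc. 22 (1990).
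\end{thebibliography}

\end{document}
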